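\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\VoR}{\operatorname{VoR}}
\newcommand{\VR}{\operatorname{VR}}
\newcommand{\Con}{\operatorname{Con}}
\newcommand{\Dis}{\operatorname{Dis}}
\newcommand{\Enc}{\operatorname{Enc}}
\newcommand{\Dec}{\operatorname{Dec}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\GPR}{\Gamma^{\mathrm{PR}}}
\newcommand{\GPI}{\Gamma^{\mathrm{PI}}}
\newcommand{\hG}{\widehat\Gamma}
\newcommand{\hpi}{\widehat\pi}
\newcommand{\Gap}{\textup{\textsc{Gap-VoR}}}
\newcommand{\Stwo}{\mathsf{\Sigma^p_2}}
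\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\EAR}{\exists^{D}\!\cdot\forall\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{The Square Root of Forgetting:\\ Tight Approximation Thresholds for the Value of Recall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{value of recall} of an extensive-form decision problem is the largest factor, over all nonnegative payoffs, by which perfect recall can increase the optimal expected payoff. Berker et al.\ (2026) proved that, without absentmindedness, computing it is $\Stwo$-complete and approximating it within $|L|^{1/2-\eps}$ is $\NP$-hard, where $L$ is the set of leaves.

We determine the complexity of approximating it within $|L|^\alpha$ for every $\alpha\ge0$, with no assumption on absentmindedness. The gap problem is $\Stwo$-complete for $0<\alpha<1/2$, $\coNP$-complete for $1/2\le\alpha<1$, and in $\mathsf P$ for $\alpha\ge1$. Both hardness results already hold without absentmindedness. For exact computation ($\alpha=0$), absentmindedness makes the problem complete for $\EAR$, the class with a Boolean existential quantifier followed by a real universal one. The same classification holds for the value of perfect information under imperfect recall.
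\end{abstract}

\tableofcontents

\section{Introduction}

A decision maker may be unable to act on something it once knew. Forgetting is built into game abstractions, into teams whose members cannot communicate, and into agents that must delete data. In each case a designer would like to know how much is lost. The \emph{value of recall}, proposed in~\cite{Berker25}, measures this loss by comparing the optimal payoff with and without perfect recall.

Berker, Anagnostides, Tewolde, Zhang, Sandholm, and Conitzer~\cite{Berker26} recently studied the worst case of this ratio over all nonnegative payoffs, which depends only on the information structure. They assumed no \emph{absentmindedness}, meaning that no play enters an information set twice. They expressed the ratio as a maximum of fractional chromatic numbers, proved that computing it is $\Stwo$-complete, and proved that approximating it within $|L|^{1/2-\eps}$ is $\NP$-hard, where $L$ is the set of leaves.

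The gap in their $\Stwo$-hardness reduction tends to $1$. It is therefore consistent with their results that a SAT solver could estimate the value of recall to within one percent. To our knowledge, no stronger lower bound and no nontrivial approximation was known. They also left open the case of absentmindedness and the value of perfect information under imperfect recall. We settle all of these questions.

\subsection{Our results}

For a constant $\alpha\ge0$, the problem $\Gap_\alpha$ asks to distinguish $\VoR(\Gamma)>\tau|L|^\alpha$ from $\VoR(\Gamma)\le\tau$, given a decision problem $\Gamma$ and a rational $\tau>0$. All reductions are deterministic, many-one, and polynomial-time.

\paragraph{Approximation.} Our main theorem locates both points at which the complexity drops.

\begin{theorem}\label{thm:main}
The problem $\Gap_\alpha$ is
\begin{enumerate}[label=(\roman*),nosep]
\item $\Stwo$-complete for $0<\alpha<1/2$;
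\item $\coNP$-complete for $1/2\le\alpha<1$;
\item solvable in polynomial time for $\alpha\ge1$.
\end{enumerate}
The upper bounds hold for all decision problems. The lower bounds hold already without absentmindedness.
\end{theorem}

Part (i) strengthens the $\Stwo$-hardness of~\cite[Theorem 1.2]{Berker26} from exact computation to the factor $|L|^{1/2-\eps}$. Part (ii) shows that this exponent is optimal unless the polynomial hierarchy collapses: at the factor $\sqrt{|L|}$, one SAT query suffices. Part (ii) also raises the exponent in~\cite[Corollary 5.5]{Berker26} from $1/2-\eps$ to $1-\eps$, which is optimal by (iii).

\paragraph{Exact computation.} Absentmindedness has no effect on the classification for $\alpha>0$. At $\alpha=0$ it brings in real algebraic geometry. The class $\EAR$ contains both $\Stwo$ and the universal theory of the reals~\cite{BlancHansen}.

\begin{theorem}\label{thm:exact}
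With absentmindedness allowed, deciding whether $\VoR(\Gamma)>\tau$ is $\EAR$-complete. Hardness holds for a fixed constant $\tau$.
\end{theorem}

\paragraph{Value of perfect information.} Our upper bounds apply to every refinement that has perfect recall. In our hard instances, restoring recall already gives perfect information.

\begin{corollary}\label{cor:vopi}
Theorems~\ref{thm:main} and~\ref{thm:exact} also hold for the value of perfect information of imperfect-recall decision problems. Without absentmindedness, its exact threshold problem is $\Stwo$-complete.
\end{corollary}

\paragraph{Illustrative example.} Suppose chance asks one of $N$ questions, the player gives one of $N$ answers, and a short subgame follows. There are about $N^2$ leaves and $N^N$ ways to answer. Yet the $N$ constant answering rules together visit every subgame, so trying only these rules loses a factor of about $N=\sqrt{|L|}$. Our upper bound extends this observation to all trees. Our lower bound shows that when the questions are asked over several rounds, essentially nothing better is possible.

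\subsection{Related work}

The closest work is~\cite{Berker26}. We use its model, extend its characterization, and borrow its device of a chain of decisions in which each wrong action leads to an exit leaf. With fixed payoffs, the value of recall is studied in~\cite{Berker25}, and optimal play under absentmindedness is linked to the existential theory of the reals in~\cite{Gimbert}.

\paragraph{Hardness of approximation.} Constant gaps in the polynomial hierarchy go back to~\cite{CFLS,KoLin}. Umans~\cite{Umans} and Mossel and Umans~\cite{MosselUmans} obtained strong gaps there using dispersers and list decoding. Our checkers use the covering parameter that Feige and Kilian~\cite{FK98} introduced to carry H\aa stad's clique bound~\cite{Hastad} over to coloring, and we derandomize with Zuckerman's dispersers~\cite{Zuckerman}.

Several other ingredients adapt known ideas. The analysis of intersecting families follows~\cite{DinurSafra,DinurFriedgut}. The local decoding lemma is a form of the collision argument of~\cite{FK00}, used in the spirit of decodable PCPs~\cite{DinurHarsha}. The grid of tests is modeled on~\cite{ST}, and our code builds on Parvaresh--Vardy codes~\cite{PV,GUV}. Theorem~\ref{thm:exact} uses von Staudt's encoding of arithmetic by incidences, as in~\cite{HZ}.

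\section{Decision problems and information refinements}

A \emph{decision problem} $\Gamma$ is an explicitly given finite tree with leaf set $L$. Its internal nodes are chance nodes, with positive rational probabilities, or player nodes. Player nodes are partitioned into \emph{information sets}, whose members have the same actions. A \emph{behavioral strategy} $b$ assigns a distribution over actions to each information set, and is \emph{pure} if these are point masses.

Let $p_c(\ell)$ be the product of the chance probabilities on the path to $\ell$. Let $b(\ell)$ be the product of the probabilities that $b$ gives to the player's actions on that path. For payoffs $v\in\mathbb R^L_{\ge0}$, put
\[
V_\Gamma(v)=\max_b\sum_{\ell\in L}p_c(\ell)\,b(\ell)\,v_\ell .
\]
Without absentmindedness, $(b(\ell))_\ell$ is a convex combination of the corresponding vectors of pure strategies.

The \emph{sequence} of a node lists the player's earlier information sets and actions. The problem has \emph{perfect recall} if nodes in a common information set have equal sequences. A \emph{refinement} splits information sets. The refinement $\GPR$ splits them according to sequence, and $\GPI$ splits them into singletons. Both have perfect recall~\cite{Berker25}. Following~\cite{Berker26}, define
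\[
\VR(\hG/\Gamma)=\sup_{v\ge0,\ v\ne0}\frac{V_{\hG}(v)}{V_\Gamma(v)} .
\]
The \emph{value of recall} is $\VoR(\Gamma)=\VR(\GPR/\Gamma)$, and the \emph{value of perfect information} is $\VR(\GPI/\Gamma)$. From now on, $\hG$ is a refinement with perfect recall, and $L(\hpi)$ is the set of leaves reached by its pure strategy $\hpi$. Logarithms are binary.

\section{A characterization through covering}

A \emph{mixture} $\mu$ is a distribution over behavioral strategies of $\Gamma$. Its \emph{coverage} of a leaf $\ell$ is $\E_{b\sim\mu}b(\ell)$. For nonempty $S\subseteq L$, define
\[
\kappa(S)=\Bigl(\max_\mu\ \min_{\ell\in S}\ \E_{b\sim\mu}b(\ell)\Bigr)^{-1},
\qquad\text{and put }\kappa(\varnothing)=0 .
\]
Without absentmindedness, $\kappa(L(\hpi))$ is the fractional chromatic number in~\cite[Theorem 3.3]{Berker26}. The next statement extends that theorem to absentminded $\Gamma$. Proofs are in Appendix~\ref{app:proofs}.

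\begin{proposition}\label{prop:char}
Let $S\subseteq L$ be nonempty.
\begin{enumerate}[label=(\roman*),nosep]
\item An optimal mixture with at most $|L|+1$ strategies exists, and
\[
\kappa(S)=\max_{w\in\mathbb R^S_{\ge0},\ w\ne0}\ \frac{\sum_{\ell\in S}w_\ell}{\max_b\sum_{\ell\in S}w_\ell\, b(\ell)} .
\]
In particular, $\kappa$ is monotone and subadditive.
\item $\VR(\hG/\Gamma)=\max_{\hpi}\kappa(L(\hpi))$.
\item For fixed $\eta>0$, some mixture of polynomial bit length gives every leaf of $S$ coverage at least $(1-\eta)/\kappa(S)$.
\end{enumerate}
\end{proposition}

\section{Approximating the value of recall}

\subsection{Membership}

Proposition~\ref{prop:char} places the gap problem in $\Stwo$ for every $\alpha>0$. At the square root, a greedy algorithm replaces the existential quantifier.

\begin{lemma}\label{lem:greedy}
If $|L|\ge2$, one can compute in polynomial time a family $\mathcal S$ of subsets of $L$ such that $\beta=\max_{S\in\mathcal S}\kappa(S)$ satisfies
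$\beta\le\VR(\hG/\Gamma)\le\frac34\sqrt{|L|}\,\beta$.
\end{lemma}

\begin{proposition}\label{prop:upper}
The upper bounds of Theorem~\ref{thm:main} hold with $\VR(\hG/\Gamma)$ in place of $\VoR(\Gamma)$.
\end{proposition}

\subsection{Hardness: reduction through dialogues}

Let $\Phi(X,Y)$ be a Boolean formula with $X\in\{0,1\}^n$. Call $X$ a \emph{witness} if $\Phi(X,Y)$ holds for every $Y$. Deciding whether a witness exists is $\Stwo$-complete.

Let $q$ be a power of two. In each round of a \emph{dialogue}, a question in $\F_q$ receives an answer in $\F_q$. A \emph{history} of depth $k$ records $k$ rounds. A \emph{responder} $f$ of depth $k$ specifies an answer for each nonempty sequence of at most $k$ questions. We write $f[r]$ for its history on $r\in\F_q^k$. A \emph{test} is a conjunction of Boolean literals.

\begin{definition}[Checker]
A \emph{$(\theta,\rho,s)$-checker} for $\Phi$, of depth $k$ and with $M$ seeds, has a test $T(h,\omega)$ for every history $h$ of depth $k$ and every $\omega\in[M]$. It also has a responder $f_X$ for every $X$. We require two properties.
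\begin{description}[nosep]
\item[Coverage.] If $\Phi$ has no witness, then for every responder $f$ there is a random assignment under which each test $T(f[r],\omega)$ holds with probability at least $\rho$.
\item[Soundness.] If $X$ is a witness, then under every assignment at most $q^{\theta k}$ sequences $r$ are \emph{exceptional}, meaning that $\Pr_\omega[T(f_X[r],\omega)\text{ holds}]>s$.
\end{description}
\end{definition}

Throughout, $q$ is any power of two exceeding both $|\Phi|$ and a suitable constant. Constants do not depend on $\Phi$ or $q$. To \emph{construct} a checker is to compute its tests, and $f_X$ given $X$, in time $\poly(q)$.

\begin{proposition}\label{prop:final}
For every $\eps\in(0,1)$ there is a constant $k$ for which one can construct an $(\eps,q^{-\eps k},0)$-checker of depth $k$ with a single seed, whose tests have $O(\log q)$ literals.
\end{proposition}

The decision problem plays the dialogue and then walks through the literals of the resulting test. With $N=q^k$, it has about $N^2$ leaves. Its value of recall is about $N$ if there is a witness, and about $1$ otherwise.

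\begin{proposition}\label{prop:lower}
The lower bounds of Theorem~\ref{thm:main} hold for decision problems without absentmindedness that satisfy $\GPR=\GPI$.
\end{proposition}

\subsection{Constructing the checker}

A player with perfect recall cannot be forced to answer consistently on different branches. Coverage must therefore hold for arbitrary responders. We handle them by list decoding, with a code whose answers are no longer than its questions.

\begin{lemma}[Dialogue code]\label{lem:code}
For every $\eps\in(0,1)$ there are a constant $d$ and responders $f_X$ of depth $d$, computable in time $\poly(q)$, with the following property. Given any responder $g$ of depth $d$, one can list in time $\poly(q)$ all $X$ such that $g[r]=f_X[r]$ for more than $q^{\eps d}$ sequences $r$.
\end{lemma}

If there is no witness, any responder can be \emph{certified} by refuting every $X$ on its list. A certified responder rarely agrees with the responder of a witness. The checker verifies that the history is consistent with a certified responder.

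\begin{lemma}[Basic checker]\label{lem:basic}
For all $\theta\in(0,1)$ and $C\ge1$ there are constants $k$ and $\rho\le1/2$ for which one can construct a $(\theta,\rho,\rho^C)$-checker of depth $k$. Its tests have $O(1)$ literals, and its number of seeds is a power of four bounded by $\poly(q)$.
\end{lemma}

The difficulty is to make $C$ large. If we compared just two proofs, a cheater could make each of them honest for a different responder and pass with probability about $\rho^2$. We instead keep a proof at each of many successive stages, and compare all of them through common hash values. An honest assignment pays for these values once. Along $f_X$, a cheater must switch certified responders at almost every stage, and pays again at each switch.

Seeds would add leaves to the tree, so we remove them in two steps. First, we make them short compared with the dialogue.

\begin{lemma}[Short seeds]\label{lem:short}
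For every $\delta>0$, Lemma~\ref{lem:basic} also holds with a number of seeds that is a power of two and at most $q^{\delta k}$.
\end{lemma}

Second, we derive the seeds for each part of the dialogue from the questions asked \emph{later}. This gives Proposition~\ref{prop:final}. Propositions~\ref{prop:upper} and~\ref{prop:lower} then give Theorem~\ref{thm:main}.

\section{Exact computation under absentmindedness}

The class $\EAR$ consists of the problems of the form ``some Boolean string of polynomial length satisfies a predicate in $\forall\mathbb R$''~\cite{BlancHansen}. The usual normal form for real sentences, applied with Boolean parameters, gives the following complete problem. Given equations of the forms
\begin{equation}\label{eq:system}
y=1,\qquad y=X_i,\qquad y+y'=y'',\qquad yy'=y''
\end{equation}
in real unknowns, is there $X\in\{0,1\}^n$ for which they have no solution?

Under absentmindedness, coverage conditions prescribe moments of a mixture. A reduction must write these moments down without knowing a solution. We therefore first express~\eqref{eq:system} through inner products.

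\begin{lemma}\label{lem:gram}
A system~\eqref{eq:system} can be converted in polynomial time into constraints on vectors in $\mathbb R^3$ that are solvable for exactly the same $X$. Each constraint prescribes the Gram matrix of two vectors. These matrices come from a fixed finite set, and each is realized by rational vectors of norm less than $2$. For each $i$ and each bit $a$, one constraint is imposed only when $X_i=a$. All other constraints are unconditional.
\end{lemma}

After a random orthogonal transformation of a solution, the distribution of each constrained pair is known in advance. This leads to Theorem~\ref{thm:exact} (Appendix~\ref{app:exact}).

\section{Conclusion and future research}

The complexity of the value of recall is now known for every approximation exponent, with or without absentmindedness. A natural next target is the value of perfect information when $\Gamma$ itself has perfect recall. There $\kappa(S)$ is given by a compact linear program~\cite[Appendix A]{Berker26}, so Lemma~\ref{lem:greedy} is a polynomial-time $\sqrt{|L|}$-approximation. We do not know the best possible factor in that case.

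\begin{thebibliography}{99}\small
\bibitem{BKSSW} B. Barak, G. Kindler, R. Shaltiel, B. Sudakov, A. Wigderson. Simulating independence. \emph{J. ACM}, 2010.
\bibitem{BasuRoy} S. Basu, M.-F. Roy. Bounding the radii of balls meeting every connected component of semi-algebraic sets. \emph{J. Symbolic Comput.}, 2010.
\bibitem{BGHSV} E. Ben-Sasson, O. Goldreich, P. Harsha, M. Sudan, S. Vadhan. Robust PCPs of proximity, shorter PCPs, and applications to coding. \emph{SIAM J. Comput.}, 2006.
\bibitem{Berker26} R. E. Berker, I. Anagnostides, E. Tewolde, B. H. Zhang, T. Sandholm, V. Conitzer. What you earn from what you learn: Characterization and complexity of the value of information. arXiv:2610.19488, 2026.
\bibitem{Berker25} R. E. Berker, E. Tewolde, I. Anagnostides, T. Sandholm, V. Conitzer. The value of recall in extensive-form games. \emph{AAAI}, 2025.
\bibitem{Berlekamp} E. Berlekamp. Factoring polynomials over large finite fields. \emph{Math. Comp.}, 1970.
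\bibitem{BlancHansen} M. Blanc, K. A. Hansen. Computational complexity of multi-player evolutionarily stable strategies. arXiv:2203.07407.
\bibitem{Collins} B. Collins, P. \'Sniady. Integration with respect to the Haar measure on unitary, orthogonal and symplectic group. \emph{Comm. Math. Phys.}, 2006.
\bibitem{CFLS} A. Condon, J. Feigenbaum, C. Lund, P. Shor. Probabilistically checkable debate systems and nonapproximability of PSPACE-hard functions. \emph{Chicago J. Theoret. Comput. Sci.}, 1995.
\bibitem{Dinur} I. Dinur. The PCP theorem by gap amplification. \emph{J. ACM}, 2007.
\bibitem{DinurFriedgut} I. Dinur, E. Friedgut. Intersecting families are essentially contained in juntas. \emph{Combin. Probab. Comput.}, 2009.
\bibitem{DinurHarsha} I. Dinur, P. Harsha. Composition of low-error 2-query PCPs using decodable PCPs. \emph{SIAM J. Comput.}, 2013.
\bibitem{DinurSafra} I. Dinur, S. Safra. On the hardness of approximating minimum vertex cover. \emph{Ann. of Math.}, 2005.
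\bibitem{FK98} U. Feige, J. Kilian. Zero knowledge and the chromatic number. \emph{J. Comput. System Sci.}, 1998.
\bibitem{FK00} U. Feige, J. Kilian. Two-prover protocols---low error at affordable rates. \emph{SIAM J. Comput.}, 2000.
\bibitem{Friedgut} E. Friedgut. Boolean functions with low average sensitivity depend on few coordinates. \emph{Combinatorica}, 1998.
\bibitem{GG} O. Gabber, Z. Galil. Explicit constructions of linear-sized superconcentrators. \emph{J. Comput. System Sci.}, 1981.
\bibitem{Gimbert} H. Gimbert, S. Paul, B. Srivathsan. A bridge between polynomial optimization and games with imperfect recall. \emph{AAMAS}, 2020.
\bibitem{GUV} V. Guruswami, C. Umans, S. Vadhan. Unbalanced expanders and randomness extractors from Parvaresh--Vardy codes. \emph{J. ACM}, 2009.
\bibitem{Hastad} J. H\aa stad. Clique is hard to approximate within $n^{1-\eps}$. \emph{Acta Math.}, 1999.
\bibitem{HZ} C. Herrmann, M. Ziegler. Computational complexity of quantum satisfiability. \emph{J. ACM}, 2016.
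\bibitem{KoLin} K.-I. Ko, C.-L. Lin. On the complexity of min-max optimization problems and their approximation. In \emph{Minimax and Applications}, 1995.
\bibitem{MosselUmans} E. Mossel, C. Umans. On the complexity of approximating the VC dimension. \emph{J. Comput. System Sci.}, 2002.
\bibitem{ODonnell} R. O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.
\bibitem{PV} F. Parvaresh, A. Vardy. Correcting errors beyond the Guruswami--Sudan radius in polynomial time. \emph{FOCS}, 2005.
\bibitem{Raz} R. Raz. Extractors with weak random seeds. \emph{STOC}, 2005.
\bibitem{ST} A. Samorodnitsky, L. Trevisan. A PCP characterization of NP with optimal amortized query complexity. \emph{STOC}, 2000.
\bibitem{Shoup} V. Shoup. New algorithms for finding irreducible polynomials over finite fields. \emph{Math. Comp.}, 1990.
\bibitem{Umans} C. Umans. Hardness of approximating $\Sigma^p_2$ minimization problems. \emph{FOCS}, 1999.
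\bibitem{Zuckerman} D. Zuckerman. Linear degree extractors and the inapproximability of Max Clique and Chromatic Number. \emph{Theory of Computing}, 2007.
\end{thebibliography}

\appendix

\section{Tools from the literature}

\begin{fact}[PCPs of proximity~\cite{BGHSV,Dinur}]\label{fact:pcpp}
There are constants $c_0$ and $\gamma\in(0,1/10)$ for which the following holds. A circuit can be converted in polynomial time into a list of constraints, each on $c_0$ bits chosen among its inputs and some auxiliary bits. Every accepted input extends to an assignment satisfying all constraints. If an assignment violates less than a $\gamma$ fraction of them, its input part is within relative distance $1/10$ of an accepted input.
\end{fact}

Let $\mu_p$ be the distribution on subsets of a finite set that includes each element independently with probability $p$.

\begin{fact}[Friedgut's theorem with the Margulis--Russo formula~\cite{Friedgut,ODonnell}]\label{fact:junta}
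For every $\eta>0$ there is $j$ with the following property. Let $\mathcal F$ be an upward closed family, and suppose $\frac{d}{dp}\mu_p(\mathcal F)\le2$ at some $p\in[1/4,1/2]$. Then, outside a set of $\mu_p$-measure at most $\eta$, $\mathcal F$ agrees with a family that depends on at most $j$ elements.
\end{fact}

\begin{fact}[Constant-seed condensers~\cite{Raz}; see also~\cite{BKSSW,Zuckerman}]\label{fact:con}
For every $\delta\in(0,1/2)$ there are constants $D$ and $c>0$ such that, for all large $n$, there is a polynomial-time map $\Con:\{0,1\}^n\times[D]\to\{0,1\}^{n'}$ with $cn\le n'\le n$ and the following property. On an input of min-entropy at least $\delta n$ and a uniform seed, its output is $\delta/2$-close to having min-entropy at least $(1-\delta/2)n'$.

Consequently, if $|B|\le2^{(1-\delta)n'}$, then fewer than $2^{\delta n}$ inputs $x$ satisfy $\Con(x,j)\in B$ for more than $\delta D$ values of $j$.
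\end{fact}

\begin{fact}[Strong dispersers of linear degree~\cite{Zuckerman}]\label{fact:dis}
For every $\delta>0$ there are $c,c'>0$ such that, for every constant $s\in(0,1/2]$ and all large $n$, there is a polynomial-time map $\Dis:\{0,1\}^n\times[D]\to\{0,1\}^{n'}$ with $D\le cn/\log(1/s)$ and $n'\ge c'n$ and the following property. For any sets $A_1,\dots,A_D$ of density less than $s$, fewer than $2^{\delta n}$ inputs $x$ satisfy $\Dis(x,j)\in A_j$ for all $j$.
\end{fact}

\begin{fact}[Powers of the expanders in~\cite{GG}]\label{fact:exp}
For every $\lambda>0$ and every power of four $M$, there is an explicit regular graph on $[M]$ whose nontrivial normalized eigenvalues have absolute value at most $\lambda$. Its degree is a power of two depending only on $\lambda$.
\end{fact}

\section{Proofs}\label{app:proofs}

\subsection{Characterization and membership}

\begin{proof}[Proof of Proposition~\ref{prop:char}]
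The coverage vectors of mixtures form the convex hull of the compact set $\{(b(\ell))_{\ell\in S}\}$. So (i) follows from Carath\'eodory's theorem and the minimax theorem.

For (ii), the optimum in $\hG$ is attained by a pure strategy $\hpi$. Exchange the maximum over $\hpi$ with the supremum over $v$, and substitute $w_\ell=p_c(\ell)v_\ell$. Setting $w$ to zero outside $L(\hpi)$ preserves the numerator and does not increase the denominator. Now apply (i).

For (iii), the uniform behavioral strategy shows that $\kappa(S)\le2^{\poly(|\Gamma|)}$. Coverage is Lipschitz in the probabilities describing a mixture, with a polynomial constant. It therefore suffices to round the mixture in (i) to polynomially many bits.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:greedy}]
Repeatedly choose a pure strategy of $\hG$ that reaches as many new leaves as possible, and let $S_i$ be the set of new leaves at step $i$. By perfect recall, each step is a polynomial-time backward induction. Let $\mathcal S$ consist of the sets $S_i$ and of all sets of at most $16$ leaves that a single pure strategy of $\hG$ reaches. Monotonicity gives $\beta\le\VR(\hG/\Gamma)$. Equality holds if $|L|\le16$, and then the lemma follows from $\frac34\sqrt2>1$.

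Otherwise let $k=\lfloor\sqrt{|L|}/4\rfloor$. The sets $S_i$ are disjoint and nonincreasing in size. Hence any $\hpi$ reaches at most $|S_{k+1}|\le|L|/(k+1)\le4\sqrt{|L|}$ leaves outside $S_1\cup\dots\cup S_k$. Split these into groups of at most $16$. Subadditivity gives
\[
\kappa(L(\hpi))\le\bigl(k+\tfrac14\sqrt{|L|}+1\bigr)\beta\le\tfrac34\sqrt{|L|}\,\beta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
We may assume $|L|\ge2$. Call a mixture \emph{short} if it obeys the length bound in Proposition~\ref{prop:char}(iii).

For $\alpha>0$, fix a rational $\eta>0$ with $(1-\eta)2^\alpha\ge1$. Accept if, for some $\hpi$, every short mixture gives some leaf of $L(\hpi)$ coverage less than $(1-\eta)/\tau$. This $\Stwo$ condition holds on yes-instances and fails on no-instances.

For $\alpha\ge1/2$, a certificate for ``no'' gives, for each $S\in\mathcal S$, a short mixture with coverage at least $3/(4\tau)$ on $S$. Such a certificate exists if the ratio is at most $\tau$. Conversely, it implies $\beta\le4\tau/3$, so the ratio is at most $\tau\sqrt{|L|}$.

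For $\alpha\ge1$, the ratio lies between $\max_\ell\kappa(\{\ell\})$ and $|L|$ times that number. Suppose the path to $\ell$ visits $I$ a total of $n_I$ times and takes action $a$ there $n_{I,a}$ times. Then $\kappa(\{\ell\})=\prod_{I,a}(n_I/n_{I,a})^{n_{I,a}}$, over the pairs with $n_{I,a}>0$. This is computable in polynomial time.
\end{proof}

\subsection{From checkers to decision problems}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Take the checker of Proposition~\ref{prop:final} with $q=O(|\Phi|)$. Put $N=q^k$, and let $\lambda=O(\log q)$ bound the number of literals in a test. If some test is contradictory, coverage implies that $\Phi$ has a witness, and we output a fixed yes-instance. Otherwise each test mentions each variable at most once, and we build $\Gamma$ as follows.
\begin{enumerate}[nosep]
\item For $k$ rounds, chance picks a uniform question, and the player answers at a singleton information set.
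\item After history $h$, the player visits one node for each literal of $T(h)$. All nodes for the same Boolean variable form one information set, with actions $0$ and $1$.
\item The action satisfying the literal continues, and the other action leads to an \emph{exit leaf}. Satisfying all literals leads to a \emph{success leaf}.
\end{enumerate}
There is no absentmindedness, and $|L|\le(\lambda+1)N^2$. The last information set and action in step 1 identify $h$, so $\GPR=\GPI$.

Suppose $X$ is a witness. The refined strategy that follows $f_X$ and always continues reaches $N$ success leaves. By soundness, a pure strategy of $\Gamma$ reaches at most $N^\eps$ of them. Unit weights in Proposition~\ref{prop:char} give $\VoR(\Gamma)\ge N^{1-\eps}$.

Suppose there is no witness, and fix $\hpi$. Its answers form a responder $f$. Consider the mixture that follows $f$, draws the random assignment given by coverage, and then flips each variable independently with probability $1/(\lambda+1)$. Every exit or success leaf below a history $f[r]$ has coverage at least
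\[
N^{-\eps}\cdot\frac1{\lambda+1}\Bigl(1-\frac1{\lambda+1}\Bigr)^{\lambda}\ge\frac{N^{-\eps}}{3(\lambda+1)} .
\]
Hence $\VoR(\Gamma)\le\tau:=\lceil3(\lambda+1)N^\eps\rceil$.

For $\alpha<1/2$, choose a rational $\eps$ with $2\alpha<1-2\eps$. Then $N^{1-\eps}>\tau|L|^\alpha$ for large $q$, which proves $\Stwo$-hardness.

For $\alpha<1$, let $\Phi$ be independent of $X$, so that deciding whether a witness exists is $\coNP$-complete. In step 1, keep only the answers of $f_X$ for one fixed $X$. Both bounds on $\VoR(\Gamma)$ remain valid, and now $|L|\le(\lambda+1)N$. Choose $\eps$ with $\alpha<1-2\eps$.
\end{proof}

\subsection{The dialogue code}

\begin{proof}[Proof of Lemma~\ref{lem:code}]
Let $\delta=\eps/8$, and take $D,c$ from Fact~\ref{fact:con}. The dialogue has $T=\lceil2/\delta\rceil$ \emph{phases} of $D$ rounds each. Put $d=TD$, $m=q^d$, and $H=\lceil m^{2\delta}\rceil$. Choose an integer $s>1/\delta$ with $\delta csd\ge D+2$. A \emph{prefix} is a question sequence consisting of fewer than $T$ whole phases. Identify the prefixes with distinct elements of $\F_m$.

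\emph{Encoding.} Fix an irreducible $P\in\F_m[Z]$ of degree $n$, which can be found deterministically~\cite{Shoup}. View $X$ as a polynomial of degree less than $n$, and define
\[
X_i=X^{H^i}\bmod P,\qquad \sigma_X(y)=(X_0(y),\dots,X_{s-1}(y))\in\F_m^s .
\]
Apply the condenser to strings of $s\log m$ bits. Read its $n'$-bit outputs as polynomials over $\F_q$ of degree less than $K=\lceil n'/\log q\rceil\le sd$. In round $j$ of the phase after prefix $y$, the responder $f_X$ evaluates the polynomial $\Con(\sigma_X(y),j)$ at the current question.

\emph{Decoding one phase.} Fix $g$ and $y$. In the phase after $y$, the answers of $g$ are described by at most $q^D$ functions $\F_q\to\F_q$, one for each partial question sequence. Let $B_y$ be the set of $n'$-bit strings whose polynomial agrees with one of these functions on at least $q^{2\delta}$ points. Any $K$ points determine such a polynomial, so for large $q$
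\[
|B_y|\le q^D\binom qK\Big/\binom{\lceil q^{2\delta}\rceil}K\le q^D(2q^{1-2\delta})^K\le2^Kq^{D+1}2^{(1-2\delta)n'}\le2^{(1-\delta)n'} .
\]
The last step uses $\delta n'\ge(D+2)\log q$. Let $S_y$ be the set of $\sigma\in\F_m^s$ with $\Con(\sigma,j)\in B_y$ for more than $\delta D$ values of $j$. By Fact~\ref{fact:con}, $|S_y|\le m^{\delta s}$. Exhaustive search computes $S_y$ in time $\poly(q)$.

Call $y$ \emph{marked} for $X$ if $\sigma_X(y)\in S_y$. In the phase after an unmarked prefix, all but $\delta D$ rounds admit fewer than $q^{2\delta}$ agreeing questions. So $g$ and $f_X$ agree on at most $q^{3\delta D}$ continuations through that phase.

Suppose $X$ has at most $m^{3\delta}$ marked prefixes. Classify the agreeing sequences by their last marked prefix, if any, and the phase following it. Their number is at most $(m^{3\delta}q^D+1)m^{3\delta}\le m^\eps$. Thus every $X$ that we must list has more than $m^{3\delta}$ marked prefixes.

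\emph{Recovering $X$.} We have $\sum_y|S_y|\le m^{1+\delta s}<H^s$. Linear algebra therefore finds a nonzero $R\in\F_m[Z_0,\dots,Z_{s-1}]$, of degree less than $H$ in each variable, that vanishes on every $S_y$. The univariate polynomial $R(X_0,\dots,X_{s-1})$ vanishes at each marked prefix. Its degree is less than $sHn\le m^{3\delta}$, because $n\le q\le m^{\delta/2}$. So it is zero for every $X$ that we must list.

Such an $X$ is then a root, in the field $\F_m[Z]/(P)$, of the nonzero polynomial $R(W,W^H,\dots,W^{H^{s-1}})$, whose degree is $\poly(q)$. In characteristic two, all roots can be found in deterministic polynomial time~\cite{Berlekamp}. We check each root directly.
\end{proof}

\subsection{Two auxiliary lemmas}

The first lemma lets an assignment commit to an element of a finite set. A cheating assignment is committed to a short list.

\begin{lemma}[Commitment]\label{lem:commit}
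For every $\delta\in(0,1)$ there is $j$ with the following property. For every finite set $\Sigma$ and integer $N\ge1$, there are finitely many variables and random tests $\mathcal D(W)$ on them, for $W\subseteq\Sigma$, such that:
\begin{enumerate}[label=(\alph*),nosep]
\item For each $\sigma\in\Sigma$ there is a random assignment under which, for all $W\ni\sigma$, each test in the support of $\mathcal D(W)$ holds with probability at least $5^{-N}$.
\item For each assignment there is a list $J\subseteq\Sigma$ with $|J|\le jN$ such that $\mathcal D(W)$ holds with probability at most $\delta^N$ whenever $W\cap J=\varnothing$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to treat $N=1$ and take the conjunction of $N$ independent copies. Let $\Omega=\Sigma\times[z]$, with a variable $y_B$ for each $B\subseteq\Omega$. For $A\subseteq\Omega$, the test $t_A$ requires $y_B=1$ for all $B\supseteq A$, and $y_B=0$ for all $B$ disjoint from $A$.

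Draw $S\subseteq\Omega$ from $\mu_{1/4}$. Call it \emph{balanced} if it contains at least $z/5$ elements of every fiber $\{\sigma\}\times[z]$. Choose $z$ so large that $S$ is balanced with probability at least $1-\delta/2$. Let $\mathcal D(W)$ be $t_{S\cap(W\times[z])}$ if $S$ is balanced, and the empty test otherwise.

For (a), choose $\zeta\in[z]$ uniformly, and set $y_B=1$ exactly when $(\sigma,\zeta)\in B$. This satisfies $t_A$ whenever $(\sigma,\zeta)\in A$.

For (b), let $\mathcal F=\{A:t_A\text{ holds}\}$. This family is upward closed and has no two disjoint members. Hence $\mu_p(\mathcal F)\le1/2$ for $p\le1/2$, and its derivative is at most $2$ at some $p\in[1/4,1/2]$. Fact~\ref{fact:junta} with $\eta=\delta/8$ gives an approximating family $\mathcal F'$ that depends on a set $J_0$ of at most $j$ elements.

Let $\nu=\Pr_{S\sim\mu_p}[S\setminus J_0\in\mathcal F]$. By monotonicity, $\mathcal F$ has conditional probability at least $\nu$ given any value of $S\cap J_0$. The complement of $\mathcal F'$ has measure at least $1/2-\eta\ge1/4$. So $\nu/4\le\eta$, that is, $\nu\le\delta/2$. By monotonicity the same bound holds under $\mu_{1/4}$. Let $J$ be the projection of $J_0$ to $\Sigma$. If $W\cap J=\varnothing$, then $S\cap(W\times[z])\subseteq S\setminus J_0$, and (b) follows.
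\end{proof}

The second lemma turns local views into global assignments. Let $\Psi$ be a list of constraints, each on $c_0$ \emph{proof bits}, and let $V_0$ be a set of proof bits. A \emph{probe} is a uniform constraint of $\Psi$ together with an independent uniform bit of $V_0$. It has $c_0+1$ slots, each holding a proof bit.

Fix $\delta>0$, an even integer $u$, and $u_0\le u/2$. Draw $u$ independent probes, and let $v_i$ be the proof bit in a uniformly chosen slot of the $i$th probe. Draw $a\in\{0,\dots,u/2-1\}$ uniformly. We use the following terms.
\begin{itemize}[nosep]
\item The \emph{anchor} is $R=(v_1,\dots,v_a)$.
\item The \emph{query} $U$ is the multiset of all $u$ probes.
\item The \emph{tail} consists of the last $u_0$ probes. It is independent of $R$.
\item A \emph{table} $F$ maps each query to an assignment of the proof bits occurring in it.
\item A string $\tau\in\{0,1\}^a$ is \emph{popular} for $(F,R)$ if $\Pr[F(U)|_R=\tau\mid R]\ge\delta$. At most $1/\delta$ strings are popular.
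\end{itemize}

\begin{lemma}[Local decoding]\label{lem:local}
For every table $F$ there are assignments $x^F_{R,\tau}$ of all proof bits with the following property. For $\tau=F(U)|_R$, the probability that $\tau$ is popular and $F(U)$ differs from $x^F_{R,\tau}$ on some bit of the tail is at most $(c_0+1)u_0\sqrt{2/(\delta u)}$.
\end{lemma}

\begin{proof}
Let $\xi_i$ be the value that $F(U)$ gives to $v_i$. For fixed $a$, define
\[
Q_a=\E\sum_\tau\Pr[\xi_{\le a}=\tau\mid v_{\le a}]^2,
\qquad p_{\tau,e}=\Pr[\xi_{\le a}=\tau,\ \xi_{a+1}=e\mid v_{\le a+1}]\quad(e\in\{0,1\}).
\]
Condition on $v_{\le a}$. The variables $v_{a+1},\dots,v_u$ are independent, and they play symmetric roles because $F$ sees only a multiset. So the $u-a$ functions $\Pr[\xi_{\le a}=\tau\mid v_{\le a},v_i]$, for $i>a$, have equal variances. By orthogonality, these variances sum to at most $\Pr[\xi_{\le a}=\tau\mid v_{\le a}]$. Summing over $\tau$ gives
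\[
Q_{a+1}+2\,\E\sum_\tau p_{\tau,0}\,p_{\tau,1}=\E\sum_\tau(p_{\tau,0}+p_{\tau,1})^2\le Q_a+\frac2u .
\]
Average over $a$. Since $0\le Q_a\le1$, telescoping gives $\E\sum_\tau p_{\tau,0}\,p_{\tau,1}\le2/u$.

Let $x^F_{R,\tau}(v)$ be a value $e$ that maximizes $p_{\tau,e}$ when $v_{a+1}=v$. The probability that $\tau=\xi_{\le a}$ is popular and $\xi_{a+1}\ne x^F_{R,\tau}(v_{a+1})$ equals
\[
\E\sum_{\tau\text{ popular}}\min(p_{\tau,0},p_{\tau,1})\le\E\sum_{\tau\text{ popular}}\sqrt{p_{\tau,0}\,p_{\tau,1}}\le\sqrt{\frac2{\delta u}},
\]
by Cauchy--Schwarz. By symmetry, the same bound holds for a random slot of any tail probe. Take a union bound over the $(c_0+1)u_0$ slots of the tail.
\end{proof}

\subsection{The basic checker}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
\emph{Parameters.} Put $\eps=\theta/3$ and $t=\lceil6C/\eps\rceil$. Take $d$ from Lemma~\ref{lem:code}. The dialogue has $t$ \emph{stages} of $d$ rounds, so $k=td$. The responder $f_X$ restarts in each stage.

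Take $j$ from Lemma~\ref{lem:commit} for the error $5^{-t^3}$. Choose $N$ so large that
\[
K=5^{Nt}\quad\text{and}\quad\Lambda=jN\quad\text{satisfy}\quad\Lambda\le K^{\eps/4}.
\]
The error in Lemma~\ref{lem:commit}(b) is then $K^{-t^2}$. Put $\rho=K^{-3t}$. The constants $\delta,u_0,u$ of Lemma~\ref{lem:local} are chosen below.

\medskip\noindent\emph{Certified responders.} A responder of depth $k$ induces a responder of depth $d$ after each question sequence of fewer than $t$ whole stages. A \emph{certified responder} $G$ is a responder of depth $k$ together with, for each induced responder and each $X$ on its list from Lemma~\ref{lem:code}, some $Y$ falsifying $\Phi(X,Y)$. These objects can be written as strings of a fixed polynomial length and recognized in polynomial time. If there is no witness, every responder can be certified.

Let $\Enc$ be an explicit binary linear code of polynomial length and relative distance at least $1/3$. Let $V_0$ be its set of positions. For each history $w$ of $1$ to $t$ whole stages, apply Fact~\ref{fact:pcpp} to a circuit that accepts the encodings of the certified responders consistent with $w$. This gives constraints $\Psi_w$ on $V_0$ and auxiliary proof bits.

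For an assignment $x$ of proof bits, let $\Dec(x)$ be the unique certified responder whose encoding is within distance $1/10$ of $x|_{V_0}$, if there is one. Two properties follow.
\begin{enumerate}[label=(D\arabic*),nosep,leftmargin=*]
\item If $x$ violates less than a $\gamma$ fraction of $\Psi_w$, then $\Dec(x)$ exists and is consistent with $w$.
\item If $\Dec(x)$ and $\Dec(x')$ exist and differ, then $x$ and $x'$ differ on at least a $\gamma$ fraction of $V_0$.
\end{enumerate}

\medskip\noindent\emph{The test.} For every $w$, every $c\in[t]$, and every query $U$ of $\Psi_w$, create a separate copy of the variables of Lemma~\ref{lem:commit}, with
\[
\Sigma=\{\text{assignments to the proof bits of }U\}\times\Z_K\times\Z_K .
\]
Call it gadget $(w,c,U)$. Let $h$ be a history, and let $w_i$ consist of its first $i$ stages. We sample a test for $h$ on a $t\times t$ grid.
\begin{enumerate}[nosep]
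\item For each row $i$, draw an anchor $R_i$ for $\Psi_{w_i}$. For each column $c$, draw a uniform $P_c\in V_0^{u_0}$. These choices are independent.
\item Independently for each cell $(i,c)$, draw the probes of a query $U_{ic}$ for $\Psi_{w_i}$, conditioned on the anchor being $R_i$ and on the $V_0$-components of the tail being $P_c$.
\item Draw independent uniformly random functions $\phi_i:\{0,1\}^{|R_i|}\to\Z_K$ and $\psi_c:\{0,1\}^{u_0}\to\Z_K$.
\item Output the conjunction of independent tests $\mathcal D(W_{ic})$ in the gadgets $(w_i,c,U_{ic})$, where
\[
W_{ic}=\bigl\{(\sigma,\ \phi_i(\sigma|_{R_i}),\ \psi_c(\sigma|_{P_c})):\sigma\text{ satisfies all constraints in }U_{ic}\bigr\}.
\]
\end{enumerate}
Each cell has the distribution used in Lemma~\ref{lem:local}. Given $R_i$, the cells of row $i$ are independent. The test has $O(1)$ literals, and its distribution has polynomial support and can be computed in polynomial time. Replace this distribution by the uniform distribution on $M$ tests from its support, with total variation error at most $K^{-t^2}$. A single power of four $M=\poly(q)$ works for all $h$.

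\medskip\noindent\emph{Coverage.} Suppose there is no witness, and extend the given responder $f$ to a certified responder $G$. For each $w$ consistent with $f$, extend $\Enc(G)$ to an assignment $x_w$ satisfying $\Psi_w$. Draw $z_1,\dots,z_t,z'_1,\dots,z'_t\in\Z_K$ uniformly and independently. In each gadget $(w,c,U)$ such that $w$ has $i$ stages, independently apply Lemma~\ref{lem:commit}(a) to $(x_w|_U,z_i,z'_c)$.

Fix any test in the support, for a history $f[r]$. With probability $K^{-2t}$ we have
\[
z_i=\phi_i(x_{w_i}|_{R_i})\quad\text{and}\quad z'_c=\psi_c(\Enc(G)|_{P_c})\qquad\text{for all }i,c.
\]
In that event, every committed element lies in its set $W_{ic}$. The test therefore holds with probability at least $K^{-2t}5^{-Nt^2}=\rho$.

\medskip\noindent\emph{Soundness: the exceptional sequences.} Fix a witness $X$ and an assignment. From now on, all histories follow $f_X$. Pad the list of each gadget to length $\Lambda$. The first components of the $l$th list entries define a table $F_{w,c,l}$.

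For an anchor $R$, let $\mathcal X(w,R)$ consist of the assignments $x^F_{R,\tau}$ of Lemma~\ref{lem:local}, where $F=F_{w,c,l}$ for some $c,l$ and $\tau$ is popular for $(F,R)$. Let $\mathcal G(w,R)$ be the set of their decodings under $\Dec$. Both sets have size at most $t\Lambda/\delta$.

Call $w$ \emph{anticipated} if, for some proper nonempty prefix $w'$ of whole stages,
\[
\Pr_R\bigl[\text{some member of }\mathcal G(w',R)\text{ is consistent with }w\bigr]>\delta,
\]
where $R$ is an anchor for $\Psi_{w'}$. A witness cannot be refuted. So a certified responder is consistent with at most $q^{\eps d}$ one-stage extensions of any given history. By averaging, each history has at most $c_1q^{\eps d}$ anticipated one-stage extensions, where $c_1=t^2\Lambda/\delta^2$.

For a sequence $r$, let $I$ be the set of $i$ such that the prefix $w_i$ of $f_X[r]$ is not anticipated. The number of $r$ with $|I|<\eps t$ is at most
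\[
2^t\cdot q^{\eps td}\cdot(c_1q^{\eps d})^t\le q^{\theta k}
\]
for large $q$. It remains to show that no $r$ with $|I|\ge\eps t$ is exceptional. Fix such an $r$.

\medskip\noindent\emph{Soundness: bad events.} Write $\sigma_{icl}=F_{w_i,c,l}(U_{ic})$ and $\tau_{icl}=\sigma_{icl}|_{R_i}$. Call $(i,c,l)$ \emph{popular} if $\tau_{icl}$ is popular for $(F_{w_i,c,l},R_i)$. In that case, let $x_{icl}\in\mathcal X(w_i,R_i)$ be the corresponding assignment. The following events depend only on steps 1 and 2.
\begin{enumerate}[label=(E\arabic*),leftmargin=*]
\item For some popular triple, $\sigma_{icl}$ and $x_{icl}$ differ on the tail of $U_{ic}$. By Lemma~\ref{lem:local}, this has probability at most $t^2\Lambda(c_0+1)u_0\sqrt{2/(\delta u)}$.
\item Some $x\in\mathcal X(w_i,R_i)$ violates at least a $\gamma$ fraction of $\Psi_{w_i}$, but satisfies all tail constraints of some $U_{ic}$. Tails are independent of anchors, so this has probability at most $t^3(\Lambda/\delta)(1-\gamma)^{u_0}$.
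\item Two members of $\bigcup_i\mathcal X(w_i,R_i)$ differ on at least a $\gamma$ fraction of $V_0$, but agree on some $P_c$. This has probability at most $t(t^2\Lambda/\delta)^2(1-\gamma)^{u_0}$.
\item For some $i\in I$ and $i'<i$, a member of $\mathcal G(w_{i'},R_{i'})$ is consistent with $w_i$. By the definition of $I$, this has probability at most $t^2\delta$.
\item Some unpopular $(i,c,l)$ has $\tau_{icl}=\tau_{ic'l'}$ with $c'\ne c$. By independence within a row, this has probability at most $t^3\Lambda^2\delta$.
\end{enumerate}
Choose $\delta$ small, then $u_0$ large, then $u$ large, so that these bounds sum to at most $K^{-t^2}$.

\medskip\noindent\emph{Soundness: counting hash conditions.} Fix an outcome of steps 1 and 2 that avoids (E1)--(E5). By Lemma~\ref{lem:commit}(b), the probability that some $\mathcal D(W_{ic})$ holds while $W_{ic}$ misses its gadget's list is at most $t^2K^{-t^2}$. Apart from this event, the test can hold only if, in every cell with $i\in I$, some list entry $l=l(i,c)$ belongs to $W_{ic}$.

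There are at most $\Lambda^{t^2}$ ways to choose these entries. Fix one choice in which each $\sigma_{icl}$ satisfies the constraints in $U_{ic}$, as membership requires. Membership also prescribes the values $\phi_i(\tau_{icl})$ and $\psi_c(\sigma_{icl}|_{P_c})$. For an unpopular cell we keep the first condition, and for a popular cell we keep the second. We claim that all retained conditions concern distinct evaluations.

For unpopular cells in one row, this follows from the absence of (E5). Consider popular cells in the same column $c$ and in rows $i'<i$ of $I$, with assignments $x'$ and $x$. Since (E1) fails, $x$ satisfies the tail constraints of its cell. Since (E2) fails, (D1) shows that $\Dec(x)$ exists and is consistent with $w_i$. Likewise $\Dec(x')$ exists, and it belongs to $\mathcal G(w_{i'},R_{i'})$. Since (E4) fails, $\Dec(x')\ne\Dec(x)$. By (D2) and the absence of (E3), $x$ and $x'$ differ on $P_c$. Using (E1) once more, the two cells evaluate $\psi_c$ at different points. This proves the claim.

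The retained conditions thus all hold with probability $K^{-|I|t}\le K^{-\eps t^2}$. Including the rounding error, the test holds with probability at most
\[
(t^2+2)K^{-t^2}+\Lambda^{t^2}K^{-\eps t^2}\le(t^2+3)K^{-3\eps t^2/4}\le K^{-\eps t^2/2}=\rho^{\eps t/6}\le\rho^C.\qedhere
\]
\end{proof}

\subsection{Removing the seeds}

Both remaining steps concatenate several \emph{parts}, each of which is a dialogue for a given checker. The responder $f_X$ restarts in each part. A part uses fresh copies of that checker's variables, indexed by the history preceding the part. A responder for the long dialogue induces a responder for each copy it reaches. Choosing the covering assignments independently therefore multiplies the coverage probabilities.

\begin{proof}[Proof of Lemma~\ref{lem:short}]
Put $\eps=\theta/3$. Lemma~\ref{lem:basic} gives an $(\eps,\rho_0,s_0)$-checker with $s_0=\rho_0^{2C/\eps}$, depth $k_0$, and $M_0$ seeds. Concatenate $B$ parts, so that $k=Bk_0$. A seed is a walk $\omega_1,\dots,\omega_B$ in the graph of Fact~\ref{fact:exp} on $[M_0]$, with $\lambda=s_0^B/B$. The test is the conjunction of the tests of the parts, where part $i$ uses seed $\omega_i$. Coverage holds with $\rho=\rho_0^B$.

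The number of seeds is a power of two and is $O(M_0)$. Since $M_0\le q^{O(1)}$ with an exponent independent of $B$, this is at most $q^{\delta k}$ for large $B$ and $q$.

Fix a witness and an assignment. At most $2^Bq^{\eps k}q^{\eps k}\le q^{\theta k}$ sequences have fewer than $\eps B$ nonexceptional parts. Consider any other sequence. Replacing the steps of the walk one at a time by independent uniform samples changes the probability of passing by at most $B\lambda$. So this probability is at most $s_0^{\eps B}+B\lambda\le2\rho^{2C}\le\rho^C$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:final}]
Put $\eta=\eps/3$ and $T=\lceil1/\eta\rceil$. Take $c,c'$ from Fact~\ref{fact:dis} with $\delta=\eta$, and put $C=2+cT/\eta$. Lemma~\ref{lem:short} gives an $(\eta,\rho,s)$-checker with $s=\rho^C$, depth $k_0$, and $M\le q^{c'k_0}$ seeds. Concatenate $T$ parts, so that $k=Tk_0$.

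For $i<T$, the questions after part $i$ form a string $x$ of $n_i=(T-i)k_0\log q$ bits. Take the disperser on $n_i$ bits with parameter $2s$ and degree $D_i$, and truncate its output to $\log M$ bits. Part $i$ uses $D_i$ separate copies of the checker, and copy $j$ is tested with seed $\Dis(x,j)$. The last part is not tested. The conjunction of all these tests is determined by the history and has $O(\log q)$ literals.

Since $\rho\le1/2$, we have $\log(1/(2s))\ge(C-1)\log(1/\rho)$. Hence $\rho^{D_i}\ge2^{-cn_i/(C-1)}\ge q^{-\eta k/T}$. Multiplying over the parts gives coverage at least $q^{-\eta k}\ge q^{-\eps k}$.

For soundness, fix a witness and an assignment, and let $D=\max_iD_i=O(\log q)$. Given the earlier questions, at most $Dq^{\eta k_0}$ choices of part $i$ are exceptional for at least one of its copies. Classify the passing sequences by the first part $i<T$ that is exceptional for none of its copies, taking $i=T$ if there is no such part.

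If $i<T$, fix the questions through part $i$. Each copy for that part then accepts a set of seeds of density at most $s$. By Fact~\ref{fact:dis}, at most $2^{\eta n_i}$ continuations pass. So the number of passing sequences is at most
\[
\sum_{i=1}^T(Dq^{\eta k_0})^{i-1}\cdot q^{k_0}\cdot q^{\eta k_0(T-i)}\le TD^Tq^{2\eta k}\le q^{\eps k}
\]
for large $q$.
\end{proof}

\subsection{Exact computation}\label{app:exact}

\begin{proof}[Proof of Lemma~\ref{lem:gram}]
We first bound the unknowns. By~\cite{BasuRoy}, there is a polynomially bounded $p$ such that, for every $X$, a solvable system~\eqref{eq:system} has a solution with entries of absolute value at most $1/\epsilon$, where $\epsilon=2^{-2^p}$. Generate $\epsilon$ from $1/2$ by $p$ squarings, and substitute $\hat y=\epsilon y$. Sums are unchanged, and the other equations become $\hat y=\epsilon$, $\hat y=\epsilon X_i$, and $\hat y\hat y'=\epsilon\hat y''$. After introducing auxiliary unknowns, we have a system of the form~\eqref{eq:system}, together with an equation $y=1/2$, in which each $X_i$ occurs exactly once. Whenever it is solvable, it has a solution in $[-1,1]$.

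Introduce six reference vectors, and prescribe all their inner products to be those of
\[
e_1,\quad e_2,\quad e_3,\quad(0,1,-1),\quad(1,-1,0),\quad(\tfrac12,-1,0).
\]
After a common orthogonal transformation, they equal these vectors. All other vectors are required to have norm one.

A \emph{point} is a vector $u$ accompanied by a vector $v$ with $\langle u,v\rangle=\langle v,e_1\rangle=4/5$. Such a $v$ exists exactly when the angle between $u$ and $e_1$ is at most $2\arccos(4/5)$. This bound lies between $\arctan\sqrt2$ and $\pi/2$. Hence every point is a positive multiple of some $(1,x,y)$, and every $(x,y)\in[-1,1]^2$ can occur. We identify the point with $(x,y)$.

Each of the conditions $x=0$, $x=1/2$, $x=1$, $y=0$, and $x=y$ is orthogonality to a reference vector. Coplanarity of three vectors is expressed by a common unit normal. Computing determinants gives the following.
\begin{itemize}[nosep]
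\item Two points have equal first coordinates, equal second coordinates, or equal coordinate sums exactly when they are coplanar with $e_3$, $e_2$, or $(0,1,-1)$, respectively.
\item The points $(1,y)$ and $(y',y'')$ are coplanar with $e_1$ exactly when $yy'=y''$.
\end{itemize}
Represent each unknown $y$ by the point $(y,y)$. For $y+y'=y''$, add the points $(y,y')$ and $(y'',0)$, and require equal coordinate sums. For $yy'=y''$, add the points $(1,y)$ and $(y',y'')$, and require coplanarity with $e_1$. An equation setting $y$ to a constant is one orthogonality constraint. The equation $y=X_i$ selects one of two such constraints. Only finitely many Gram matrices occur, and each has a rational realization with norms at most $\sqrt2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
By Proposition~\ref{prop:char}, $\VR(\hG/\Gamma)>\tau$ exactly when, for some $\hpi$, every mixture of $|L|+1$ behavioral strategies gives some leaf of $L(\hpi)$ coverage less than $1/\tau$. This proves membership.

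For hardness, start from Lemma~\ref{lem:gram}. Give each coordinate of each vector a binary information set. The value $z\in[-2,2]$ is represented by playing action $0$ with probability $(z+2)/4$.

A constraint involves six coordinates. Visiting each of their information sets four times produces an outcome $o\in\{0,1\}^{24}$, with some probability $p_o(b)$. Let $\nu(o)$ be the expectation of $p_o$ when the two vectors are a Haar-random orthogonal image of a pair with the prescribed Gram matrix. This number depends only on $o$ and that matrix. It is positive because the norms are less than $2$. It is rational because the matrix has a rational realization and the moments of Haar measure on $O(3)$ are rational~\cite{Collins}. Let $\tau$ be a common denominator of these finitely many numbers. We build $\Gamma$ as follows.
\begin{enumerate}[nosep]
\item Chance picks an unconditional constraint or an index $i$. In the second case, the player picks $X_i$ at a singleton information set, which selects a constraint.
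\item Chance picks an outcome $o$ and an index $j\in[\tau\nu(o)]$. The player passes through a singleton information set with one action.
\item The player makes the $24$ visits. It then visits an information set with $\tau\nu(o)$ actions, which is specific to this constraint and $o$. The actions $o$ followed by $j$ lead to a success leaf, and any deviation leads to an exit leaf.
\end{enumerate}
Step 2 identifies the branch, and nodes on one branch have sequences of different lengths. Hence $\GPR=\GPI$.

Suppose the constraints are solvable for every $X$. A refined strategy selects some $X$. Consider the mixture that plays this $X$, represents a Haar-random orthogonal image of a solution, and acts uniformly at the final information sets. An exit leaf among the $24$ visits has coverage equal to a nonempty sum of values $\nu(o')$, hence at least $1/\tau$. A leaf after the final visit has coverage $\nu(o)/(\tau\nu(o))=1/\tau$. Thus $\VoR(\Gamma)\le\tau$.

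Conversely, suppose $\VoR(\Gamma)\le\tau$, and fix $X$. Consider the refined strategy that selects $X$ and always continues. Some mixture $\mu$ gives each of its success leaves coverage at least $1/\tau$. For each constraint imposed under $X$, summing over $j$ gives $\E_\mu p_o\ge\nu(o)$. Both sides sum to one over $o$, so equality holds for every $o$.

The sum of the squared errors in the Gram entries of this constraint has degree at most four in each of the six coordinates. It is therefore a linear combination of the $p_o$, which are the Bernstein basis polynomials up to scaling. So its expectation under $\mu$ equals its expectation under the Haar-random pair, which is zero. Thus $\mu$-almost every strategy represents a solution of all constraints imposed under $X$.

We conclude that $\VoR(\Gamma)>\tau$ exactly when some $X$ makes the system unsolvable.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:vopi}]
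The upper bounds apply to $\hG=\GPI$, and the hard instances satisfy $\GPR=\GPI$. Without absentmindedness, $\Stwo$-hardness of the exact problem follows from Proposition~\ref{prop:lower}. For membership we argue as in~\cite{Berker26}. The maximum in Proposition~\ref{prop:char}(i) is then a linear program with $0/1$ coefficients. Guess $\hpi$ and a vertex $w$ of value greater than $\tau$, and check its feasibility against all pure strategies.
\end{proof}

\end{document}
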